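# Optimal inapproximability of the largest eigenvalue of a graph signing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every signing of a $d$-regular bipartite graph has largest eigenvalue at least $\sqrt d$, and for $d\ge 3$ a signing with largest eigenvalue below $2\sqrt{d-1}$ can be found in polynomial time. We prove that, for every sufficiently large fixed $d$, it is NP-hard to distinguish simple $d$-regular bipartite graphs whose optimum is exactly $\sqrt d$ from those whose optimum is at least $(2-o(1))\sqrt d$. So the approximation threshold for signing bipartite graphs is exactly 2. The Ramanujan bound is asymptotically the best that an efficient algorithm can guarantee, even on graphs that have an orthogonal signing, unless P = NP.

## 1. Introduction

A *signing* $s$ of a simple graph $G$ assigns $\pm1$ to each edge. Let $A_s$ be the signed adjacency matrix, and put
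$$\Lambda(G)=\min_s\lambda_{\max}(A_s).$$
The eigenvalues of $A_s$ are the new eigenvalues of the corresponding 2-lift of $G$ [BL].

If $G$ is bipartite with maximum degree $d$, then $\lambda_{\max}(A_s)=\|A_s\|\ge\sqrt d$. For $d$-regular bipartite $G$, equality holds exactly when $A_s^2=dI$. We call such a signing *orthogonal*.

### Previous results

**Hardness.** Carlson, Chandrasekaran, Chang and Kolla [CCCK, Theorem 1.1] proved NP-completeness of three problems about a symmetric matrix:

- BoundedEvalueSigning: is there an off-diagonal symmetric signing with largest eigenvalue at most $\lambda$?
- PsdSigning: is there a positive semidefinite symmetric signing?
- SingularSigning: is there a singular off-diagonal symmetric signing?

See also the later version with Kakimura [CCCKK]. The reduction in [CCCK] is from Partition. It uses large entries and a nonzero diagonal, and the authors ask whether the problems remain hard for matrices of graphs. Belardo, Cioabă, Koolen and Wang also record the complexity of finding an optimal signing of a graph as open [BCKW, discussion of Problem 3.18]. I know of no earlier proof that computing $\Lambda(G)$ is NP-hard.

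Gap hardness is known for Weaver's discrepancy problem, by Spielman and Zhang [SZ], Jourdan, Macgregor and Sun [JMS], and Vagnozzi [V]. Those results concern general families of vectors, and their constants do not match the known upper bounds.

**Upper bounds.** Let $G$ have maximum degree $d\ge3$. Marcus, Spielman and Srivastava [MSS] proved $\Lambda(G)\le2\sqrt{d-1}$. For bipartite $G$, Jadbabaie, Saberi and Sra [JSS] find such a signing in expected polynomial time, and Xu [X] does so in deterministic polynomial time. This is a 2-approximation. For general graphs, Beiruty [B] finds a signing with $\|A_s\|<\sqrt{5(d-1)}$ in polynomial time.

### New results

**Theorem 1.** *There are absolute constants $C$ and $d_0$ such that, for every fixed $d\ge d_0$, it is NP-hard to distinguish the following cases for a simple $d$-regular bipartite graph $G$.*

- *Yes: $G$ has an orthogonal signing, so $\Lambda(G)=\sqrt d$.*
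- *No: $\Lambda(G)\ge(2-\varepsilon_d)\sqrt d$, where $\varepsilon_d=C(\log d)^{-1/4}$.*

The Yes value is the smallest possible. The constant 2 in the No case is the largest possible, by [MSS].

**Corollary 2.**

1. *For every $\varepsilon>0$, approximating $\Lambda$ within a factor $2-\varepsilon$ is NP-hard, even on connected regular bipartite graphs of a fixed degree.*
2. *Fix a large $d$. Given a $d$-regular bipartite graph that is promised to have an orthogonal signing, it is NP-hard to find a signing with largest eigenvalue below $(2-\varepsilon_d)\sqrt d$.*
3. *Fix a large $d$ and a rational $\lambda$ with $\sqrt d\le\lambda<(2-\varepsilon_d)\sqrt d$. BoundedEvalueSigning with threshold $\lambda$ is NP-complete for adjacency matrices $A$ of $d$-regular bipartite graphs. PsdSigning is NP-complete for the matrices $\lambda I+A$.*

*Proof.* Parts 1 and 2 follow directly from the gap. For connectedness, note that $\Lambda(G)$ is the maximum of $\Lambda$ over the components of $G$.

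For part 3, a positive semidefinite signing of $\lambda I+A$ must have the form $\lambda I+A_s$. The spectrum of $A_s$ is symmetric, so this matrix is positive semidefinite exactly when $\lambda_{\max}(A_s)\le\lambda$. Both problems are in NP, because positive semidefiniteness of a rational matrix can be tested in polynomial time. ∎

This answers the question of [CCCK] for their two eigenvalue problems, with an asymptotically optimal gap. We do not treat SingularSigning or small degrees.

### Tools and outline

We use two published theorems.

**Gap 3-colouring** ([P]; see [FHKS] for 5-regular graphs). There are constants $B$ and $\gamma_0>0$ for which the following is NP-hard. Given a graph $G_0$ of maximum degree at most $B$, distinguish *Yes instances*, which are 3-colourable, from *No instances*, in which every 3-colouring leaves at least a $\gamma_0$ fraction of the edges monochromatic. We may assume that $G_0$ has no isolated vertices.

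**Parallel repetition** [R]. For every $\gamma>0$ and every bound on the number of answers, there is $\vartheta<1$ with the following property. If a two-player one-round game has value at most $1-\gamma$, then its $t$-fold parallel repetition has value at most $\vartheta^t$.

We also use Hoeffding's inequality. A sum of $m$ independent $[0,1]$-valued variables exceeds its mean by at least $am$ with probability at most $e^{-2a^2m}$, and the same holds for the lower tail.

The edges of our graph are divided into $m$ directions. A 3-colouring of $G_0$ gives a signing in which each direction is a multiple of an orthogonal matrix and different directions anticommute (Section 6).

In a No instance, consider a signing of small norm. We show that paths which use the same directions in different orders have almost uncorrelated signs. The graph then behaves like a tree on a suitable test vector (Section 7). To prove this, we convert any correlation into a good strategy for a repeated colouring game (Sections 2–4).

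Several ingredients have familiar sources. The anticommuting construction is the Jordan–Wigner construction, as in Huang's signing of the hypercube [Hu]. Section 3 is a form of direct product testing [DG]. Section 4 uses Fourier decoding in the style of Håstad [Hå]. The final test vector is of Alon–Boppana type [N].

Throughout, random choices are uniform unless stated otherwise. "Large $m$" means that $m$ exceeds an absolute constant.

## 2. A colouring game

Let $\Gamma=\mathbb F_2^2$. Let $\mathcal H$ be a 4-uniform hypergraph on a vertex set $X$, with repeated hyperedges allowed. A *rainbow colouring* is a map $X\to\Gamma$ that is bijective on every hyperedge.

In the *game of $\mathcal H$*, the referee picks a hyperedge $e$ and then picks $x,x'\in e$ independently. Alice receives $e$ and returns two maps $g,g':e\to\Gamma$. Bob receives $(x,x')$ and returns $\zeta\in\Gamma$. They win if
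$$g\text{ is bijective},\qquad \zeta=g(x)+g'(x'),\qquad\text{and}\quad \zeta=0\text{ whenever }x=x'. \tag{1}$$

**Lemma 3.** *There are absolute constants $\gamma>0$ and $D$, with $D$ a power of two, such that from $G_0$ one can construct in polynomial time a 4-uniform $D$-regular hypergraph $\mathcal H$ with the following properties. In a Yes instance, $\mathcal H$ has a rainbow colouring. In a No instance, its game has value at most $1-\gamma$.*

*Proof.* First build a hypergraph $\mathcal H_0$.

- For each vertex $x$ of $G_0$, take vertices $x$ and $x^\circ$.
- For each edge $f=xy$, take vertices $f^\circ,f^*$ and the hyperedge $\{f^\circ,x,y,f^*\}$.
- For each incidence $x\in f$, take two new vertices $a,b$ and the hyperedges $\{x^\circ,x,a,b\}$ and $\{f^\circ,x,a,b\}$.

Each edge of $G_0$ thus has five hyperedges of its own. The hypergraph $\mathcal H_0$ has at most $10|E(G_0)|$ vertices and maximum degree at most $3B$.

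Let $D\ge3B$ be a power of two. Take four copies of $\mathcal H_0$, indexed by $\Gamma$. For each vertex $v$ of $\mathcal H_0$, add the hyperedge consisting of its four copies, with multiplicity $D-\deg v$. The resulting hypergraph $\mathcal H$ is $D$-regular and has at most $10D|E(G_0)|$ hyperedges.

In a Yes instance, colour $G_0$ properly with $\Gamma\setminus\{0\}$ and give every $x^\circ$ and $f^\circ$ the colour $0$. This extends to a rainbow colouring of $\mathcal H_0$. Adding $t$ to all colours in copy $t$ gives a rainbow colouring of $\mathcal H$.

In a No instance, fix deterministic strategies and write $\zeta(x,x')$ for Bob's answer. Call a hyperedge *good* if the players win on all 16 of its pairs. On a good hyperedge, the pairs $(x,x)$ force $g=g'$. Hence $\zeta(x,x')=g(x)+g(x')$ for a bijection $g$.

Work in one fixed copy of $\mathcal H_0$, and suppose that the five hyperedges of $f=xy$ are good. The elements of $\Gamma$ sum to zero, so
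$$\zeta(x^\circ,x)=\zeta(a,b)=\zeta(f^\circ,x),$$
and likewise for $y$. Moreover, $\zeta(f^\circ,x)$ and $\zeta(f^\circ,y)$ are distinct and nonzero.

Colour each vertex $x$ of $G_0$ by $\zeta(x^\circ,x)$, replacing zero by any nonzero colour. Every edge whose five hyperedges are good is then properly coloured. So at least $\gamma_0|E(G_0)|$ hyperedges are not good, and we may take $\gamma=\gamma_0/(160D)$. ∎

Now play $m$ rounds in parallel in a No instance. A union bound over the set of lost rounds shows that the players lose at most $\tau m$ rounds with probability at most $\sum_{j\le\tau m}\binom mj\vartheta^{(1-\tau)m}$. Hence there are absolute constants $\tau,c_1>0$ such that
$$\Pr[\text{at most }\tau m\text{ rounds are lost}]\le2^{-c_1m}. \tag{2}$$
By averaging, this also holds for strategies with shared or private randomness.

## 3. Blocks and a decoding lemma

A *point* is an element $q\in X^{2m}$. Group the $2m$ coordinates into $m$ pairs. A *block* $p$ consists of the following data:

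- in each pair, a choice of one *free* coordinate and one *frozen* coordinate;
- a hyperedge $e_i$ for each free coordinate $i$;
- a vertex for each frozen coordinate.

Repeated hyperedges count as distinct. Write $q\in p$ if $q_i\in e_i$ at the free coordinates and $q_i$ is the specified vertex at the frozen ones. Each block contains $4^m$ points, and each point lies in $J=(2D)^m$ blocks.

Put $V=\Gamma^{2m}$. Let $L_p\subset V$ be the subspace of vectors that vanish on the frozen coordinates of $p$, and let $\pi_p:V\to L_p$ be the coordinate projection. Note that $|L_p|=4^m$.

In this section and the next, $\Omega$ is any nonempty finite set and $Y=X^{2m}\times\Omega$. For $y=(q,\omega)\in Y$, write $y\in p$ if $q\in p$. No constant depends on $\Omega$.

**Lemma 4.** *There is an absolute constant $c_2>0$ such that the following holds for large $m$ and every No instance.*

*For each block $p$, let $\nu_p$ be a distribution on pairs $(y,\xi)$ with $y\in p$ and $\xi\in L_p$. Assume that $y$ is uniform and that each value of $\xi$ has probability at most $4m\cdot4^{-m}$. For $y,y'\in Y$, let $\mu_{y,y'}=\mu_{y',y}$ be a nonnegative function on $V$ with sum at most 1. Then*
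$$\rho:=\mathbb E_p\ \mathbb E_{(y,\xi),(y',\xi')\sim\nu_p}\ \mu_{y,y'}(\xi+\xi')\le2^{-c_2m},$$
*where the two samples are independent given $p$.*

*Proof.* Put $\epsilon=\tau/21$. Choose a positive integer $r$ with $(3/4)^r\le\epsilon/2$, and put $\eta=\epsilon/r$. Call two samples $S=(q,\omega,\xi)$ and $S'=(q',\omega',\xi')$ *compatible* if at most $\eta m$ coordinates satisfy both $q_i=q_i'$ and $\xi_i\ne\xi_i'$.

**Step 1: incompatible pairs contribute little.** Given $y$ and $y'$, the block $p$ is uniform among the blocks containing $q$ and $q'$. Its choices in different coordinate pairs are independent. In each pair, the frozen coordinate is uniform among those where $q$ and $q'$ agree, because $\mathcal H$ is regular.

Suppose $\zeta\in V$ is nonzero at more than $\eta m$ coordinates where $q$ and $q'$ agree. These coordinates meet at least $\eta m/2$ pairs, so
$$\Pr[\zeta\in L_p\mid y,y']\le2^{-\eta m/2}.$$
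Multiply by $\mu_{y,y'}(\zeta)$ and sum over all such $\zeta$. Since $\xi+\xi'$ always lies in $L_p$, incompatible pairs contribute at most $2^{-\eta m/2}$ to $\rho$.

We may assume $\rho\ge2\cdot2^{-\eta m/2}$, since otherwise we are done. Then the symmetric function
$$\kappa(S,S')=\mu_{y,y'}(\xi+\xi')\,\mathbf 1[S,S'\text{ are compatible}]$$
takes values in $[0,1]$ and has mean at least $\rho/2$.

**Step 2: reference samples.** Choose $p$, and then choose independent samples
$$S,\ S',\ S^1,\dots,S^r,\ T^1,\dots,T^r$$
from $\nu_p$. Draw $\zeta$ from $\mu_{y,y'}$, placing any missing mass at $0$. Let $\mathcal E$ be the event that

- $\zeta=\xi+\xi'$;
- $S$ is compatible with $S'$ and with every $S^a$;
- $S'$ is compatible with every $T^a$.

Put $\kappa_p(S)=\mathbb E_{S'\sim\nu_p}\kappa(S,S')$. Pairs with $\kappa_p(S)<\rho/8$ or $\kappa_p(S')<\rho/8$ contribute at most $\rho/4$ to the mean of $\kappa$. Therefore
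$$\Pr[\mathcal E]\ge\mathbb E\big[\kappa(S,S')\,\kappa_p(S)^r\kappa_p(S')^r\big]\ge(\rho/8)^{2r+1}. \tag{3}$$

Write $S^a=(q^a,\omega^a,\xi^a)$. For each free coordinate $i$, define $g_i:e_i\to\Gamma$ by $g_i(x)=\xi_i^a$, where $a$ is the least index with $q_i^a=x$. If there is no such index, put $g_i(x)=0$. Define $g_i'$ in the same way from the samples $T^a$.

**Step 3: two unlikely events.** At a free coordinate, $q_i\notin\{q_i^1,\dots,q_i^r\}$ with probability $(3/4)^r\le\epsilon/2$, independently across coordinates. Let $\mathcal B_1$ be the event that this happens at more than $\epsilon m$ free coordinates, or that the analogous event occurs for $q'$ and the $T^a$. By Hoeffding's inequality,
$$\Pr[\mathcal B_1]\le2e^{-\epsilon^2m/2}.$$
On $\mathcal E\setminus\mathcal B_1$, compatibility gives $\xi_i=g_i(q_i)$ at all but at most $\epsilon m+r\eta m=2\epsilon m$ free coordinates. The same holds for $\xi_i'=g_i'(q_i')$.

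Let $\mathcal B_2$ be the event that at least $16\epsilon m$ of the maps $g_i$ are not bijective, and yet $\xi_i\in\operatorname{im}g_i$ at all but at most $2\epsilon m$ free coordinates.

To bound its probability, condition on $p$ and the $S^a$, and suppose that at least $16\epsilon m$ maps are not bijective. If $\xi$ were uniform in $L_p$, the events $\xi_i\notin\operatorname{im}g_i$ would be independent, and their expected number would be at least $4\epsilon m$. The actual distribution of $\xi$ is at most $4m$ times the uniform distribution. Hence
$$\Pr[\mathcal B_2]\le4m\,e^{-8\epsilon^2m}.$$

On $\mathcal E\setminus(\mathcal B_1\cup\mathcal B_2)$, fewer than $16\epsilon m$ of the maps $g_i$ are not bijective. So the answers $(g_i,g_i',\zeta_i)$ satisfy (1) for the question $(e_i,q_i,q_i')$ at all but at most
$$(16\epsilon+2\epsilon+2\epsilon+\eta)m\le\tau m$$
free coordinates. The term $\eta m$ accounts for the last condition in (1), by compatibility of $S$ and $S'$.

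**Step 4: a strategy for the repeated game.** The players use shared randomness to choose the frozen coordinates, their vertices, and $\omega,\omega'$. They place their $m$ questions at the free coordinates.

Alice then knows $p$. She samples the $S^a$ and $T^a$ and answers $(g_i,g_i')$. Bob knows $y$ and $y'$. He samples $\zeta$ and answers with its free coordinates.

The questions and answers have the same joint distribution as in Step 2. By (2) and (3),
$$(\rho/8)^{2r+1}\le2^{-c_1m}+2e^{-\epsilon^2m/2}+4m\,e^{-8\epsilon^2m}.$$
Since $r$ and $\epsilon$ are absolute constants, the lemma follows. ∎

## 4. A correlation bound

Identify the additive group $V$ with that of the field of order $16^m$, and write $uv$ for the field product. Let $\chi_\xi(b)=(-1)^{\xi\cdot b}$, where the dot denotes the standard bilinear form on $\mathbb F_2^{4m}$. The characters of $L_p$ are the $\chi_\xi$ with $\xi\in L_p$, and they satisfy $\chi_\xi(\pi_pb)=\chi_\xi(b)$.

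In this section, inner products and norms of functions are taken with respect to the uniform probability measure. For $R:V\times V\to\mathbb R$, define
$$\square R(u,u',v,v')=R(u,v)R(u,v')R(u',v)R(u',v').$$
The mean $\mathbb E\,\square R$ is the sum of the fourth powers of the singular values of the matrix $R/|V|$. So it is nonnegative, and
$$|\mathbb E_{u,v}\,a(u)R(u,v)b(v)|\le\|a\|_2\|b\|_2\,(\mathbb E\,\square R)^{1/4}. \tag{4}$$

**Lemma 5.** *There is an absolute constant $c_3>0$ such that the following holds for large $m$ and every No instance. Suppose we are given the following $\pm1$-valued functions of $u,v\in V$ and $w\in L_p$:*

- *$\alpha_p(w,u,v)$ for each block $p$;*
- *$\beta_y(u,v)$ for each $y\in Y$;*
- *$f_{p,y}(u,w)$ and $f'_{p,y}(v,w)$ for each $p$ and each $y\in p$.*

*Assume that for all $p$, all $u$ and all $\varphi:L_p\to\{\pm1\}$,*
$$\mathbb E_{y\in p}\big(\mathbb E_w\,\varphi(w)f_{p,y}(u,w)\big)^2\le4m\cdot4^{-m}. \tag{5}$$
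*Then*
$$\theta:=\Big|\mathbb E_p\,\mathbb E_{y\in p}\,\mathbb E_{w,u,v}\ \alpha_p(w,u,v)\,f_{p,y}(u,w)\,f'_{p,y}\big(v,w+\pi_p(uv)\big)\,\beta_y(u,v)\Big|\le2^{-c_3m}.$$

*Proof.* We construct the data required by Lemma 4. Define
$$\Phi_{y,\xi}=\square\big[\beta_y(u,v)\chi_\xi(uv)\big],\qquad
\mu_{y,y'}(\zeta)=\tfrac12\,\mathbb E\,\square\big[\beta_y(u,v)\beta_{y'}(u,v)\chi_\zeta(uv)\big].$$
The functions $\Phi_{y,\xi}$ have norm 1, and
$$\langle\Phi_{y,\xi},\Phi_{y',\xi'}\rangle=2\mu_{y,y'}(\xi+\xi'). \tag{6}$$
The function $\mu_{y,y'}$ is nonnegative and symmetric in $y,y'$. Since $\square[\chi_\zeta(uv)]=\chi_\zeta((u+u')(v+v'))$, summing over $\zeta$ gives
$$\sum_{\zeta\in V}\mu_{y,y'}(\zeta)\le\tfrac12|V|\Pr[(u+u')(v+v')=0]\le1.$$

Next let
$$F_{p,y}(w,u,v)=f_{p,y}(u,w)\,f'_{p,y}\big(v,w+\pi_p(uv)\big)\,\beta_y(u,v).$$
For each $p$, choose $y_p\in p$ to maximize $\mathbb E_{y\in p}\langle F_{p,y},F_{p,y_p}\rangle$. The function $\alpha_p$ does not depend on $y$, so Cauchy–Schwarz gives
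$$\theta^2\le\mathbb E_p\big\|\mathbb E_{y\in p}F_{p,y}\big\|_2^2\le\mathbb E_p\,\mathbb E_{y\in p}\langle F_{p,y},F_{p,y_p}\rangle. \tag{7}$$

Fix $p$ and $y\in p$. For $\xi\in L_p$, put
$$a_\xi(u)=\mathbb E_w\,f_{p,y}(u,w)f_{p,y_p}(u,w)\chi_\xi(w),\qquad
b_\xi(v)=\mathbb E_w\,f'_{p,y}(v,w)f'_{p,y_p}(v,w)\chi_\xi(w).$$
By Parseval's identity, $\sum_\xi\|a_\xi\|_2^2=\sum_\xi\|b_\xi\|_2^2=1$. In particular, $P_{p,y}(\xi)=\|a_\xi\|_2^2$ is a probability distribution on $L_p$.

Expand in the variable $w$. Then apply (4), followed by Cauchy–Schwarz twice:
$$\begin{aligned}
\langle F_{p,y},F_{p,y_p}\rangle
&=\sum_{\xi\in L_p}\mathbb E_{u,v}\,a_\xi(u)\,b_\xi(v)\,\chi_\xi(uv)\,\beta_y(u,v)\beta_{y_p}(u,v)\\
&\le\sum_\xi\|a_\xi\|_2\|b_\xi\|_2\,\big(2\mu_{y,y_p}(\xi)\big)^{1/4}\\
&\le\Big(\sum_\xi P_{p,y}(\xi)\,2\mu_{y,y_p}(\xi)\Big)^{1/4}.
\end{aligned} \tag{8}$$

Let $\nu_p$ choose $y\in p$ uniformly and then choose $\xi$ from $P_{p,y}$. The probability of a given $\xi$ is $\mathbb E_u\mathbb E_y\,a_\xi(u)^2$. This is at most $4m\cdot4^{-m}$, by (5) applied to $\varphi(w)=f_{p,y_p}(u,w)\chi_\xi(w)$, which does not depend on $y$. So Lemma 4 applies to $\nu_p$ and $\mu_{y,y'}$.

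By (6), (7), (8) and Jensen's inequality,
$$\theta^8\le\mathbb E_p\big\langle\mathbb E_{\nu_p}\Phi_{y,\xi},\,\Phi_{y_p,0}\big\rangle
\le\Big(\mathbb E_p\big\|\mathbb E_{\nu_p}\Phi_{y,\xi}\big\|_2^2\Big)^{1/2}=(2\rho)^{1/2}.$$
Hence $\theta^{16}\le2\cdot2^{-c_2m}$, which proves the lemma. ∎

## 5. The graph

If $A$ is an orthogonal signing of a regular graph $G$, then
$$\begin{pmatrix}A&I\\ I&-A\end{pmatrix} \tag{9}$$
is an orthogonal signing of the Cartesian product of $G$ with an edge. In particular, the $n$-dimensional hypercube has a signed biadjacency matrix $W$ with $WW^{\mathsf T}=nI$. The parameter $n\ge1$ will serve only to adjust the degree.

**States.** We first define an auxiliary bipartite graph, whose vertices we call states.

- A *left state* is a tuple $(p,w,a,c,o)$. Here $p$ is a block, $w\in L_p$, $a,c\in V^m$, and $o$ is an even vertex of the hypercube.
- A *right state* is a tuple $(q,\iota,a',c',o')$. Here $q$ is a point, $\iota\in[J]$, $a',c'\in V^m$, and $o'$ is an odd vertex of the hypercube.

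These two states are adjacent if $q\in p$ and $o$ is adjacent to $o'$. The state graph is regular of degree
$$\Delta=4^mJ|V|^{2m}n=\Delta_0n,\qquad\text{where }\Delta_0=(8D)^m\,2^{8m^2}.$$
The *label* of the edge between these states is
$$b=(c_1a_1',\dots,c_ma_m')\in V^m.$$

The additive group $V$ acts on states. An element $x\in V$ replaces $w$ by $w+\pi_px$ in a left state, and it fixes every right state. Write $x*z$ for the image of a state $z$. This action preserves adjacency and labels.

**The graph $G$.** Its vertices are the $m$-tuples $z=(z_1,\dots,z_m)$ of states. For each $i\in[m]$ and each state $y$ adjacent to $z_i$, let $b$ be the label of the edge $z_iy$. Join $z$ to
$$(b_1*z_1,\ \dots,\ b_{i-1}*z_{i-1},\ y,\ b_{i+1}*z_{i+1},\ \dots,\ b_m*z_m).$$
We say that this edge has *direction* $i$.

The relation is symmetric, because the action preserves labels and each element of $V$ is its own inverse. Distinct pairs $(i,y)$ give distinct neighbours, because $i$ is the only position that changes side.

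The *level* of a vertex is its number of right states. Each edge changes the level by one. Thus $G$ is simple, bipartite and $m\Delta$-regular. For fixed $m$ and $n$, it has $O(|X|^{2m^2})$ vertices and can be constructed in polynomial time.

## 6. Yes instances

**Proposition 6.** *If $\mathcal H$ has a rainbow colouring, then $G$ has an orthogonal signing.*

*Proof.* Apply the colouring coordinatewise to obtain $h:X^{2m}\to V$. For $q\in p$ we have $h(q)=h_p+\pi_ph(q)$, where $h_p$ depends only on $p$. The map $q\mapsto\pi_ph(q)$ is a bijection from the points of $p$ to $L_p$.

For each point $q$, take a $J\times J$ Hadamard matrix $H_q$, with rows indexed by the blocks containing $q$. This is possible because $J$ is a power of two. Give the edge between $(p,w,a,c,o)$ and $(q,\iota,a',c',o')$ the sign
$$\chi_{h(q)}(w)\,H_q(p,\iota)\,(-1)^{a\cdot a'+c\cdot c'}\,W(o,o').$$
Let $M_b$ be the symmetric signed adjacency matrix of the state edges with label $b$. For $\xi_1,\dots,\xi_m\in V$, put
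$$M[\xi]=\sum_b\Big(\prod_{\ell=1}^m\chi_{\xi_\ell}(b_\ell)\Big)M_b.$$

We claim that $M[\xi]^2=\Delta I$. The left-to-right block of $M[\xi]$ is the square matrix $S\otimes T\otimes W$, where
$$S_{(p,w),(q,\iota)}=\mathbf 1[q\in p]\,\chi_{h(q)}(w)H_q(p,\iota),\qquad
T_{(a,c),(a',c')}=(-1)^{a\cdot a'+c\cdot c'}\prod_\ell\chi_{\xi_\ell}(c_\ell a_\ell').$$

Rows of $S$ with different $p$ are orthogonal, by summing over $\iota$. Rows $(p,w)$ and $(p,\tilde w)$ have inner product $J\sum_{q\in p}\chi_{h(q)}(w+\tilde w)$. This vanishes for $w\ne\tilde w$, by the bijection above.

Rows of $T$ with different $c$ are orthogonal, by summing over $c'$. Rows with the same $c$ and different $a$ are orthogonal, by summing over $a'$. So $S\otimes T\otimes W$ has orthogonal rows of squared length $\Delta$, which proves the claim.

For $x\in V$, define a signed permutation matrix $U_x$ on states by
$$U_x\mathbf e_z=\begin{cases}\chi_{h_p}(x)\,\mathbf e_{x*z}&\text{if $z$ is a left state with block }p,\\ \chi_{h(q)}(x)\,\mathbf e_z&\text{if $z$ is a right state with point }q.\end{cases}$$
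These matrices are symmetric and satisfy $U_xU_{x'}=U_{x+x'}$. They commute with every $M_b$, because for $q\in p$,
$$\chi_{h_p}(x)\,\chi_{h(q)}(w+\pi_px)=\chi_{h(q)}(w)\,\chi_{h(q)}(x).$$

Let $Z$ be the diagonal matrix equal to $1$ on left states and $-1$ on right states. It commutes with every $U_x$ and anticommutes with every $M_b$. Define
$$A_i=\sum_{b\in V^m}ZU_{b_1}\otimes\cdots\otimes ZU_{b_{i-1}}\otimes M_b\otimes U_{b_{i+1}}\otimes\cdots\otimes U_{b_m}.$$
This matrix is symmetric. Its entries are $\pm1$ on the edges of direction $i$ and zero elsewhere.

For $i<j$, each summand of $A_i$ anticommutes with each summand of $A_j$. Indeed, their factors anticommute in position $i$ and commute in every other position.

Choose a common eigenbasis of $Z$ and the $U_x$ in each position other than $i$. On each basis vector, $Z$ acts as a sign and $U_x$ acts as $\chi_{\xi}(x)$ for some $\xi\in V$. So $A_i$ becomes a direct sum of matrices $\pm M[\xi]$ with $\xi_i=0$. Hence $A_i^2=\Delta I$, and
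$$(A_1+\dots+A_m)^2=m\Delta I.\qquad∎$$

## 7. No instances

**Proposition 7.** *Let $m=k^2$ be large. In a No instance, every signing of $G$ satisfies*
$$\lambda_{\max}(A_s)\ge\big(2-O(1/k)\big)\sqrt{m\Delta},$$
*with an absolute implied constant.*

*Proof.* Write $A=A_s=\sum_iA_i$, where $A_i$ now denotes the part of the given signing in direction $i$. Since $G$ is bipartite, we may assume that
$$\|A\|^2\le4m\Delta. \tag{10}$$
Inner products in this proof are Euclidean.

Choose a random vertex $z$ of level 0. For a sequence $\sigma=(\sigma_1,\dots,\sigma_t)$ of distinct directions, put
$$\mathbf x_\sigma=\Delta^{-t/2}A_{\sigma_t}\cdots A_{\sigma_1}\mathbf e_z.$$

**Step 1: the paths.** Let $I$ be the set of directions in $\sigma$. A path from $z$ with direction sequence $\sigma$ is specified by choosing, for each $\ell\in I$, a right state $y_\ell$ adjacent to $z_\ell$. Let $b^\ell\in V^m$ be the label of $z_\ell y_\ell$.

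The action preserves adjacency and labels. So, after the directions in a set $T\subseteq I$ have been used, the path is at the vertex $z^T$ given by
$$z^T_\ell=\begin{cases}y_\ell&\text{if }\ell\in T,\\ \big(\sum_{\ell'\in T}b^{\ell'}_\ell\big)*z_\ell&\text{if }\ell\notin T.\end{cases} \tag{11}$$
The endpoint $z^I$ determines the $y_\ell$ and does not depend on the order of the directions.

It follows that $\|\mathbf x_\sigma\|=1$. If $\sigma$ and $\sigma'$ use different sets of directions, then $\mathbf x_\sigma$ and $\mathbf x_{\sigma'}$ have disjoint supports. If they use the same set, then $\langle\mathbf x_\sigma,\mathbf x_{\sigma'}\rangle$ is the average, over the $y_\ell$, of the product of all signs on the two paths.

**Step 2: different orders are almost uncorrelated.** Let $\delta=2^{-c_3m}$. We claim that distinct orderings $\sigma,\sigma'$ of the same set satisfy
$$\big|\mathbb E_z\langle\mathbf x_\sigma,\mathbf x_{\sigma'}\rangle\big|\le\delta. \tag{12}$$

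Choose $i$ and $j$ such that $i$ precedes $j$ in $\sigma$ and follows $j$ in $\sigma'$. Condition on all components of $z$ and of the $y_\ell$ except the following:

- the components $p$ and $w$ of $z_i$;
- the entire state $y=y_i$;
- the entry $u=c_i$ of the component $c$ of $z_j$;
- the entry $v=a_i'$ of the component $a'$ of $y_j$.

Let $\Omega$ be the set of tuples $(\iota,a',c',o')$ in which $o'$ is adjacent to the fixed hypercube vertex of $z_i$. Then $y\in Y$, and $(p,y,w,u,v)$ has the distribution used in Lemma 5.

We have $b_i^j=uv$, and no other label entry involves $u$ or $v$. The label $b^i$ depends only on $y$. All remaining label entries are fixed. By (11), the vertex $z^T$ is determined as follows.

| Case | $z^T$ is a function of |
|---|---|
| $i\notin T$ and $j\notin T$ | $p,\ u,\ w$ |
| $i\notin T$ and $j\in T$ | $p,\ v,\ w+\pi_p(uv)$ |
| $i\in T$ | $y,\ u,\ v$ |

So the signs of all edges before direction $i$, on both paths, multiply to a function $\alpha_p(w,u,v)$. The signs of all edges after direction $i$ multiply to a function $\beta_y(u,v)$, which does not depend on $p$.

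An edge of direction $i$ is determined by its starting vertex and by $y$. Its sign therefore has the form $f_{p,y}(u,w)$ on the path for $\sigma$, and the form $f'_{p,y}(v,w+\pi_p(uv))$ on the path for $\sigma'$.

It remains to verify (5). Fix $p$ and $u$. As $w$ varies, the starting vertices of step $i$ on the path for $\sigma$ are $4^m$ distinct vertices. They have the same $\Delta$ neighbours in direction $i$, indexed by $y\in p$. Thus $(f_{p,y}(u,w))_{y,w}$ is a submatrix of $A$. By (10), every $\varphi:L_p\to\{\pm1\}$ satisfies
$$\sum_{y\in p}\Big(\sum_w\varphi(w)f_{p,y}(u,w)\Big)^2\le4m\Delta\cdot4^m.$$
Dividing by $\Delta\cdot4^{2m}$ gives (5). Lemma 5 now bounds every conditional expectation by $\delta$ in absolute value, which proves (12).

**Step 3: the test vector.** For $0\le t\le k$, let $N_t=m(m-1)\cdots(m-t+1)$, with $N_0=1$. Put
$$\psi_t=N_t^{-1/2}\sum_{|\sigma|=t}\mathbf x_\sigma,\qquad\psi=\sum_{t=0}^k\psi_t,$$
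where $\sigma$ ranges over sequences of distinct directions. The vector $\psi_t$ is supported on level $t$. By Steps 1 and 2,
$$\big|\mathbb E_z\|\psi_t\|^2-1\big|\le k!\,\delta.$$

From a vertex in the support of $\mathbf x_\sigma$, an edge raises the level exactly when its direction is not in $\sigma$. So, for $t<k$, the part of $A\psi_t$ on level $t+1$ is $\sqrt{\Delta(m-t)}\,\psi_{t+1}$. Since $A$ is symmetric and joins only consecutive levels,
$$\langle\psi,A\psi\rangle=2\sum_{t=0}^{k-1}\sqrt{\Delta(m-t)}\,\|\psi_{t+1}\|^2.$$

Take expectations over $z$ in the inequality $\langle\psi,A\psi\rangle\le\lambda_{\max}(A)\|\psi\|^2$. For large $k$ we have $k!\,\delta=k!\,2^{-c_3k^2}\le1/k$. Therefore
$$\lambda_{\max}(A)\ge\frac{2k}{k+1}\cdot\frac{1-1/k}{1+1/k}\cdot\sqrt{\Delta(m-k)}=\big(2-O(1/k)\big)\sqrt{m\Delta}.\qquad∎$$

## 8. Proof of Theorem 1

Let $d$ be large. Choose the largest $k$ such that $m=k^2$ satisfies
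$$m^2\Delta_0=m^2(8D)^m2^{8m^2}\le d.$$
Then $k=\Theta((\log d)^{1/4})$. Put $n=\lfloor d/(m\Delta_0)\rfloor$. Given an instance $G_0$ of gap 3-colouring, construct $\mathcal H$ and then $G$ with these parameters. The degree $d'=m\Delta_0n$ of $G$ satisfies
$$(1-1/m)d\le d'\le d.$$

Take the Cartesian product with an edge $d-d'$ times. This gives a simple $d$-regular bipartite graph $G'$. Since $d$ is fixed, the reduction runs in polynomial time.

In a Yes instance, $G'$ has an orthogonal signing, by Lemma 3, Proposition 6 and (9).

In a No instance, $G$ is an induced subgraph of $G'$. Eigenvalue interlacing and Proposition 7 give
$$\Lambda(G')\ge\Lambda(G)\ge\big(2-O(1/k)\big)\sqrt{d'}\ge\big(2-C(\log d)^{-1/4}\big)\sqrt d$$
for an absolute constant $C$. ∎

## References

[B] J. Beiruty, *An improved bound for Bilu–Linial graph signings in deterministic polynomial time*, arXiv:2612.00571 (2026).

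[BCKW] F. Belardo, S. M. Cioabă, J. Koolen, J. Wang, *Open problems in the spectral theory of signed graphs*, Art Discrete Appl. Math. 1 (2018), #P2.10.

[BL] Y. Bilu, N. Linial, *Lifts, discrepancy and nearly optimal spectral gap*, Combinatorica 26 (2006).

[CCCK] C. Carlson, K. Chandrasekaran, H.-C. Chang, A. Kolla, *Invertibility and largest eigenvalue of symmetric matrix signings*, arXiv:1611.03624 (2016).

[CCCKK] C. Carlson, K. Chandrasekaran, H.-C. Chang, N. Kakimura, A. Kolla, *Spectral aspects of symmetric matrix signings*, MFCS 2019.

[DG] I. Dinur, E. Goldenberg, *Locally testing direct product in the low error range*, FOCS 2008.

[FHKS] U. Feige, M. M. Halldórsson, G. Kortsarz, A. Srinivasan, *Approximating the domatic number*, SIAM J. Comput. 32 (2002).

[Hå] J. Håstad, *Some optimal inapproximability results*, J. ACM 48 (2001).

[Hu] H. Huang, *Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture*, Ann. of Math. 190 (2019).

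[JMS] B. Jourdan, P. Macgregor, H. Sun, *Is the algorithmic Kadison–Singer problem hard?*, ISAAC 2023.

[JSS] A. Jadbabaie, A. Saberi, S. Sra, *Kadison–Singer partitions and Bilu–Linial graph signings in polynomial time*, arXiv:2609.23855 (2026).

[MSS] A. W. Marcus, D. A. Spielman, N. Srivastava, *Interlacing families I: Bipartite Ramanujan graphs of all degrees*, Ann. of Math. 182 (2015).

[N] A. Nilli, *On the second eigenvalue of a graph*, Discrete Math. 91 (1991).

[P] E. Petrank, *The hardness of approximation: gap location*, Comput. Complexity 4 (1994).

[R] R. Raz, *A parallel repetition theorem*, SIAM J. Comput. 27 (1998).

[SZ] D. A. Spielman, P. Zhang, *Hardness results for Weaver's discrepancy problem*, APPROX 2022.

[V] D. Vagnozzi, *Hardness of algorithmic Kadison–Singer problem from approximate hypergraph colouring*, arXiv:2611.27740 (2026).

[X] Z. Xu, *A deterministic polynomial-time algorithm for the Bilu–Linial signing problem on bipartite graphs*, arXiv:2610.09972 (2026).
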